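\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\cG{\mathcal{G}}
\def\Diff{\mathrm{Diff}}
\def\Ad{\operatorname{Ad}}
\def\id{\mathrm{id}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title[Formal equivalence and the Galois group]{Differential systems with Fuchsian linear part: formal equivalence is analytic when the Galois group is large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Nonlinear systems with a Fuchsian linear part are considered on a domain containing all their finite singularities. If the differential Galois group of the linear part contains $SL_d$ or $Sp_d$, then every formal equivalence between two such systems converges. No Diophantine or nonresonance condition is needed. The known formal normal forms are therefore complete analytic invariants. For linearization it is enough that the Galois group be semisimple; if it is reductive, only its characters produce small divisors.

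These results follow from two theorems on groups of germs of biholomorphisms of $(\CC^d,0)$: a counterpart in dimension $d\geq2$ of the Cerveau--Moussu rigidity theorem, and a noncommutative Siegel--Bruno theorem.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Let $p_0,\ldots,p_{S+1}$ be distinct points of $\CC$, let $A_0,\ldots,A_{S+1}$ be $d\times d$ matrices, and put
$$A(x)=\sum_{j=0}^{S+1}\frac{A_j}{x-p_j},\qquad Q(x)=\prod_{j=0}^{S+1}(x-p_j).$$
Consider the systems
\be\label{sys}
\cE[f]:\qquad \frac{du}{dx}=A(x)u+\frac{1}{Q(x)}f(x,u),\qquad u\in\CC^d,\quad f=O(|u|^2),
\ee
for $x$ in a simply connected domain $D$ containing every $p_j$.

Costin \cite{C1} asked when $\cE[f]$ can be transformed analytically, over the whole of $D$, into its linear part $\cE[0]$. More generally, she asked for the analytic equivalence classes of the systems (\ref{sys}). She solved both problems at the level of formal series in $u$. The present paper shows that the formal answer is also the analytic one when the linear part has a large Galois group.

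\subsection{Motivation}

Near a single singular point, formal and analytic classification differ because of small divisors and of resonances. Convergence theorems accordingly assume a Poincar\'e or a Diophantine condition on some spectrum.

Such conditions leave out basic examples. Along a particular solution of a Hamiltonian or of a volume-preserving system, the monodromy matrices lie in $Sp_d$ or in $SL_d$. None of them is a contraction and all of them are resonant. Formal conjugacies between two local holonomy maps can then diverge, however good the arithmetic of the eigenvalues.

With several singular points, one formal transformation has to conjugate several noncommuting maps at once. It turns out that this alone forces convergence. The relevant measure of noncommutativity is the differential Galois group of $\cE[0]$.

\subsection{Notations used}\

$\NN=\{0,1,2,\ldots\}$. The letters $C,c$ stand for positive constants which may change from line to line.

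$B_r$ is the open Euclidean ball of radius $r$ centered at $0$, and $\|\cdot\|_r$ is the supremum norm on $B_r$.

$\Diff(\CC^d,0)$ is the group of germs of biholomorphisms fixing $0$. The \emph{linear part} of a subgroup $G$ is the group $\{dg(0):g\in G\}$.

$\cP_n$ is the space of homogeneous polynomial maps $\CC^d\to\CC^d$ of degree $n$, with the norm $\|\cdot\|=\|\cdot\|_1$. An invertible matrix $M$ acts on maps by $M\cdot Z=M\circ Z\circ M^{-1}$.

For a group $\Gamma\subset GL_d(\CC)$, $H$ is its Zariski closure, $\mathfrak h$ is the Lie algebra of $H$, $H^\circ$ is the identity component, and $H'=[H^\circ,H^\circ]$. A linear group \emph{has no invariants} if its only invariant polynomials on $\CC^d$ are the constants.

\subsection{Prior results}

\subsubsection{Systems with Fuchsian linear part}\label{priorsys}

A matrix with eigenvalues $\lambda_1,\ldots,\lambda_d$ is called \emph{nonlinearly nonresonant} in \cite{C1} if
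\be\label{nonres}
k+\lambda\cdot m-\lambda_i\neq0\quad\text{for all } k\in\NN,\ m\in\NN^d,\ |m|\geq2,\ 1\leq i\leq d.
\ee
Suppose that $A_0,\ldots,A_{S+1}$ and their sum have this property. Theorems 3 and 4 of \cite{C1} attach to $\cE[f]$ two formal series $\phi,\psi$ in $u$, of order at least two, whose coefficients are polynomials in $x$ of degree at most $S$. The \emph{correction} $\phi$ is the only such series for which $\cE[f-\phi]$ is formally linearizable. The \emph{normal form} $\psi$ is the only one for which $\cE[f]$ is formally equivalent to $\cE[\psi]$.

Analytic linearization is known near one singularity under a Diophantine condition \cite[Theorem 1]{C1}. For $S=0$ and commuting diagonal residues whose eigenvalues have positive real parts, the correction and the linearizing map converge on a large enough disk \cite{C2}.

\subsubsection{Groups of germs}

In dimension one, a formal conjugacy between two nonsolvable subgroups of $\Diff(\CC,0)$ always converges. This is the rigidity theorem of Cerveau and Moussu \cite{CM}. It relies on the elements tangent to the identity and on their Stokes phenomenon. The groups considered below may contain no such element.

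In higher dimension, analytic linearization is known for actions of semisimple Lie algebras \cite{GS,Ku}, and for irreducible lattices of higher rank \cite{CG}. For commuting germs with diagonal linear parts, formal linearizability implies analytic linearizability under a joint Bruno condition \cite{Br,St}. In smooth KAM theory, the spectral gap of a dense subgroup of a compact semisimple group replaces a Diophantine condition in \cite{DK,DW}.

\section{Main results}

\subsection{Setting}\label{setting}

The maps $f$ are holomorphic in a neighborhood of $D\times\{0\}$. A \emph{formal equivalence} from $\cE[f_1]$ to $\cE[f_2]$ is a series
$$u=T(x,w)=w+\sum_{|m|\geq2}h_m(x)w^m,\qquad h_m\text{ holomorphic on }D,$$
which satisfies
\be\label{pde}
\partial_xT+d_wT\,\Big(Aw+\frac1Q f_1(x,w)\Big)=AT+\frac1Q f_2(x,T).
\ee
It is an \emph{analytic equivalence} if it converges in a neighborhood of $D\times\{0\}$.

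Let $D^*=D\setminus\{p_0,\ldots,p_{S+1}\}$, fix $x_0\in D^*$, and let $Y$ be the fundamental matrix of $\cE[0]$ with $Y(x_0)=I$. In statements about systems, $\Gamma$ is the monodromy group of $Y$. By Schlesinger's theorem, $H$ is then the differential Galois group of $\cE[0]$.

Two conditions on a group $\Gamma\subset GL_d(\CC)$ will be used.

\medskip
\noindent{\bf Condition (R).} The Lie algebra of $H'$ is simple, and $H'$ has no invariants.
\medskip

This holds whenever $d\geq2$ and $H$ contains $SL_d$ or $Sp_d$, since $H'$ is then one of these two groups.

Say that a character $\chi$ of $H^\circ$ \emph{occurs} in $\cP_k$ if there is a nonzero $Z\in\cP_k$ with $M\cdot Z=\chi(M)Z$ for all $M\in H^\circ$. Given a finite set $F_0\subset\Gamma\cap H^\circ$, let $\omega_n$ be the least of $1$ and of the numbers $\max_{M\in F_0}|\chi(M)-1|$, where $\chi\neq1$ occurs in one of $\cP_2,\ldots,\cP_n$.

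\medskip
\noindent{\bf Condition (B).} $H^\circ$ is reductive, and $\sum_{j\geq1}2^{-j}\log(1/\omega_{2^j})<\infty$ for some $F_0$.
\medskip

If $H^\circ$ is semisimple it has no nontrivial character, and (B) holds automatically.

\subsection{Main results}

\begin{Theorem}\label{Trig}
If the linear part satisfies {\rm(R)}, then every formal equivalence between two systems {\rm(\ref{sys})} is an analytic equivalence.

In particular, under the assumptions of \S\ref{priorsys}, two such systems are analytically equivalent if and only if they have the same formal normal form $\psi$.
\end{Theorem}

The absence of invariants cannot be dropped from (R).

\begin{Theorem}\label{Tsharp}
Assume that $H$ is connected and semisimple, that every $A_j$ lies in $\mathfrak h$, and that $H$ has a nonconstant invariant polynomial. Then there are polynomials $f_1,f_2$ such that $\cE[f_1]$ and $\cE[f_2]$ are formally, but not analytically, equivalent.
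\end{Theorem}

Invariants are no obstacle to linearization.

\begin{Theorem}\label{Tlin}
Assume that the linear part satisfies {\rm(B)}. Assume also that one of the $A_j$ is nonlinearly nonresonant, or that all of them lie in $\mathfrak h$. If $\cE[f]$ is formally linearizable, then it is analytically linearizable.

In particular, under {\rm(B)} and the assumptions of \S\ref{priorsys}, $\cE[f]$ is analytically linearizable if and only if its correction $\phi$ vanishes.
\end{Theorem}

Theorems \ref{Trig} and \ref{Tlin} come from the following results on arbitrary groups of germs.

\begin{Theorem}\label{Grig}
Let $G\subset\Diff(\CC^d,0)$ be a group whose linear part satisfies {\rm(R)}. If $\hat h$ is a formal diffeomorphism and $\hat h\circ g\circ\hat h^{-1}$ converges for every $g\in G$, then $\hat h$ converges.
\end{Theorem}

\begin{Theorem}\label{Glin}
Let $G\subset\Diff(\CC^d,0)$ be a group whose linear part satisfies {\rm(B)}; for instance, let $H^\circ$ be semisimple. If $G$ is formally linearizable, then it is analytically linearizable.
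\end{Theorem}

{\bf Remarks.}

{\bf 1.} Theorems \ref{Trig} and \ref{Tsharp} give an exact criterion when $H$ is connected, $\mathfrak h$ is simple and the residues lie in $\mathfrak h$. The formal and the analytic classifications coincide if and only if $H$ has no invariants.

{\bf 2.} Theorems \ref{Grig} and \ref{Glin} apply to the holonomy group of any leaf of a holomorphic foliation. In particular, Theorem \ref{Trig} remains true for poles of any order, with $H$ the Zariski closure of the monodromy group.

{\bf 3.} Suppose that $H^\circ$ acts irreducibly on $\CC^d$. Then $H^\circ$ is $H'$ or $\CC^*H'$, and a character occurring in $\cP_k$ satisfies $\chi^d=\det^{1-k}$. So (B) holds if all the traces $\operatorname{tr}A_j$ are rational, or if one of them is nonreal or is a Bruno number. The individual eigenvalues play no role.

\medskip
{\bf Comments about what is not proved.} Nothing is claimed, or needed, about the convergence of the series $\phi$ and $\psi$ themselves. The proof of Theorem \ref{Grig} also covers a semisimple $H'$ without invariants, provided that the factor $H_1$ defined in \S\ref{factors} is trivial or has no invariants. The remaining semisimple groups without invariants are not treated in that theorem.

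\section{Proofs}

\subsection{The structure of the proofs}

The group $\Gamma$ may be bounded or unbounded in a simple factor of $H'$, and the two cases need different arguments. An unbounded factor produces exponentially large denominators (Lemma \ref{Lexp}). A bounded factor expands nothing. In that case the closure of $G$ is shown to contain an analytic action of a whole compact group, over which one can average (Lemma \ref{Lcomp}).

These two lemmas are stated first and used to prove Theorems \ref{Grig} and \ref{Glin}. The theorems on systems follow by passing to holonomy. The lemmas are proved in \S\ref{Pexp} and \S\ref{Pcomp}.

\subsection{Two fundamental lemmas}\label{factors}

Under (R) or (B) the group $H'$ is semisimple. The commutator subgroup of $\Gamma\cap H^\circ$ is Zariski dense in $H'$. Let $\tilde\Gamma$ be its preimage in the simply connected cover of $H'$, and write this cover as $H_1\times H_2$. Here $H_1$ is the product of the simple factors on which $\tilde\Gamma$ has unbounded projection, and $H_2$ is the product of the others.

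The closure $K_2$ of the projection of $\tilde\Gamma$ to $H_2$ is compact and Zariski dense. It is therefore a maximal compact subgroup of $H_2$, and is connected and semisimple. Fix a maximal compact subgroup $K_1\subset H_1$. Representations of $H_1\times H_2$ carry a $K_1\times K_2$-invariant Hermitian norm $\|\cdot\|_*$. An irreducible one has the form $\pi=\pi_1\otimes\pi_2$, and by Schur's lemma its norm is a tensor product norm.

Choose the Hermitian structure of $\CC^d$ invariant under $K_1\times K_2$. If $H^\circ$ is reductive, choose it invariant under a maximal compact subgroup of $H^\circ$ containing the image of $K_1\times K_2$. On $\cP_n$ let $\|\cdot\|_*$ be the $L^2$ norm for the normalized measure of the unit sphere. Then
\be\label{norms}
\|Z\|_*\leq\|Z\|\leq n^C\|Z\|_*,\qquad \dim\cP_n\leq n^C\qquad(n\geq2).
\ee

Fix $a_0$ in the open positive Weyl chamber of $i\mathfrak t$, where $\mathfrak t$ is the Lie algebra of a maximal torus of $K_1$. If $\pi_1$ has highest weight $\lambda$, put $|\pi_1|=\lambda(a_0)$. Then $|\pi_1|\geq c$ unless $\pi_1$ is trivial. Weyl's dimension formula and the Cartan decomposition give
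\be\label{weyl}
\dim\pi_1\leq e^{C|\pi_1|},\qquad \|\pi_1(g)\|\leq e^{|\pi_1|\,\ell(g)},\qquad \ell(g):=C\log\|\Ad g\|,
\ee
with $C$ independent of $\pi_1$ and of $g\in H_1$.

\begin{Lemma}\label{Lexp}
For every $b>0$ there is a finite set $F\subset\tilde\Gamma$ such that
$$\max_{\gamma\in F}\|\pi(\gamma)v\|_*\geq e^{b|\pi_1|}\,\|v\|_*$$
for every irreducible representation $\pi=\pi_1\otimes\pi_2$ of $H_1\times H_2$ and every vector $v$.
\end{Lemma}

\begin{Lemma}\label{Lcomp}
Let $K\subset U(\nu)$, $\nu\geq2$, be a compact connected semisimple group. Let $\cG\subset\Diff(\CC^\nu,0)$ be a group such that $K$ lies in the closure of the linear part of $\cG$. Then there is $\Phi\in\Diff(\CC^\nu,0)$ such that, for every $k\in K$, the germ $\Phi\circ k\circ\Phi^{-1}$ is a coefficientwise limit of elements of $\cG$.
\end{Lemma}

\subsection{Proof of Theorem \ref{Grig}}

Write $g'=\hat h\circ g\circ\hat h^{-1}$. If $p$ is a Taylor polynomial of $\hat h$, then $p^{-1}\circ\hat h$ satisfies the same hypothesis. So we may assume that
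$$\hat h=\id+\sum_{n\geq n_1}h_n,\qquad h_n\in\cP_n,$$
with $n_1$ as large as needed. Then $g$ and $g'$ have the same linear part. By (R), one of the two cases below occurs.

\subsubsection{$H_1$ has no invariants}

We first show that there are a finite set $F\subset\Gamma$ and an integer $n_0$ such that
\be\label{big}
\max_{M\in F}\|Z\circ M\|\geq8^n\|Z\|\qquad(Z\in\cP_n,\ n\geq n_0).
\ee
For this purpose let $H_1\times H_2$ act on $\cP_n$ by $Z\mapsto Z\circ M^{-1}$.

The invariants of a reductive group separate disjoint closed invariant algebraic sets. Hence $0$ lies in the closure of every $H_1$-orbit in $\CC^d$. By compactness, finitely many sets $a_i^{-1}B_1$, with $a_i\in H_1$, cover $\overline{B_2}$. Thus $\max_i\|Z\circ a_i^{-1}\|\geq2^n\|Z\|$.

Apply this to $Z\neq 0$ in an irreducible submodule of type $\pi_1\otimes\pi_2$. By (\ref{norms}) and (\ref{weyl}) we get $2^n\leq n^Ce^{C|\pi_1|}$. So $|\pi_1|\geq cn$ for large $n$. Lemma \ref{Lexp} with $b$ large now gives a finite $F\subset\Gamma$ with $\max_{M\in F}\|Z\circ M\|_*\geq16^n\|Z\|_*$ on every irreducible submodule. A general $Z$ is an orthogonal sum of at most $n^C$ irreducible components. Keeping the largest one and using (\ref{norms}) gives (\ref{big}).

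Let $L\geq1$ bound the norms of the matrices in $F$. Take $n_1\geq n_0$ with $2^{n_1}\geq4L$. For each $M\in F$ choose $g\in G$ with linear part $M$, and put $\theta=g^{-1}\circ M$. This germ is tangent to the identity, and
$$\hat h\circ M=g'\circ\hat h\circ\theta .$$
Let $h_{<n}$ be the sum of the terms of $\hat h$ of degree less than $n$. Comparing the terms of degree $n$,
\be\label{rec}
h_n\circ M=Mh_n+\big[g'\circ h_{<n}\circ\theta\big]_n .
\ee
Choose $r$ so small that, for all $M\in F$, $\theta$ maps $B_{r/2}$ holomorphically into $B_r$, and $g'$ is holomorphic on $B_{2r}$ with $\|g'\|_{2r}\leq3Lr$.

We claim that $\|h_n\|r^n\leq2^{-n}r$ for all $n\geq2$. This is trivial for $n<n_1$. Suppose that $n\geq n_1$ and that the claim holds in lower degrees. Then $h_{<n}(B_r)\subset B_{2r}$. By Cauchy's inequality the last term of (\ref{rec}) has norm at most $3Lr(2/r)^n$. So (\ref{big}) gives
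$$(8^n-L)\,\|h_n\|\,r^n\leq3Lr\,2^n .$$
Since $2^n\geq4L$, the claim follows. Hence $\hat h$ converges.

\subsubsection{$H_1$ is trivial}

Let $K\subset U(d)$ be the image of $K_2$. It lies in the closure of $\Gamma$. It is Zariski dense in $H'$, so it has no invariants.

Apply Lemma \ref{Lcomp} in $\CC^{2d}$, to the group $\cG=\{g\times g':g\in G\}$ and to $K$ acting diagonally. Being a product map is a closed condition on Taylor coefficients, and so is the relation $\hat h\circ g=g'\circ\hat h$. Therefore
$$\Phi\circ k\circ\Phi^{-1}=\alpha(k)\times\alpha'(k),\qquad \hat h\circ\alpha(k)=\alpha'(k)\circ\hat h\qquad(k\in K).$$
Here $\alpha,\alpha':K\to\Diff(\CC^d,0)$ are homomorphisms. Their values are holomorphic on a common ball and depend continuously on $k$. They have the same linear part $a(k)$. The representation $a\oplus a$ is equivalent to two copies of $\CC^d$. Hence $a$ is equivalent to $\CC^d$, and $a(K)$ has no invariants.

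Bochner's average $\beta=\int_Ka(k)^{-1}\alpha(k)\,dk$ is holomorphic, is tangent to the identity, and satisfies $\beta\circ\alpha(k)=a(k)\circ\beta$. Define $\beta'$ from $\alpha'$ in the same way. Then $e=\beta'\circ\hat h\circ\beta^{-1}$ commutes with $a(K)$, and so do its homogeneous parts.

By Hilbert's finiteness theorem, the equivariant polynomial maps form a finitely generated module over the ring of invariants. That ring is $\CC$. So $e$ is a polynomial, and $\hat h$ converges.\qed

\subsection{Proof of Theorem \ref{Glin}}

\subsubsection{The homological equation}

\begin{Lemma}\label{Lhom}
Under {\rm(B)} there are a finite set $F=F^{-1}\subset\Gamma\cap H^\circ$ and a constant $C$ with the following property. If $n\geq2$ and $Z\in\cP_n$ is orthogonal to the $H^\circ$-invariant elements, then
$$\|Z\|\leq\Omega_n\max_{M\in F}\|M\cdot Z-Z\|,\qquad \Omega_n=n^C/\omega_n .$$
\end{Lemma}

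{\em Proof.} The space $\cP_n$ is an orthogonal sum of irreducible $H^\circ$-modules. By (\ref{norms}) it is enough to prove the estimate in the norm $\|\cdot\|_*$, for $Z$ in a nontrivial irreducible summand. The center of $H^\circ$ acts on this summand by scalars. So the summand is an irreducible module $\pi_1\otimes\pi_2$ of $H_1\times H_2$. There are three cases. Each uses one finite set, and $F$ is the union of these sets and of their inverses.

If $\pi_1$ is nontrivial, Lemma \ref{Lexp} with $b$ large gives $M$ in a fixed finite set with $\|M\cdot Z\|_*\geq2\|Z\|_*$. Then $\|M\cdot Z-Z\|_*\geq\|Z\|_*$.

Suppose that $\pi_1$ is trivial and $\pi_2$ is not. Then $\tilde\Gamma$ acts unitarily, through a dense subgroup of $K_2$. The mean of $\|k\cdot Z-Z\|_*^2$ over $K_2$ is $2\|Z\|_*^2$, so some $k$ attains at least this value. The weights of $\cP_n$ are $O(n)$, so the map $k\mapsto k\cdot Z$ has Lipschitz constant at most $Cn\|Z\|_*$. By \S\ref{SK}, $k$ is within $c/n$ of a word $\gamma$ of length at most $n^C$ in a fixed finite set. For $c$ small, $\|\gamma\cdot Z-Z\|_*\geq\|Z\|_*$. By unitarity, one letter of $\gamma$ moves $Z$ by at least $n^{-C}\|Z\|_*$.

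If both are trivial, the summand is a character $\chi\neq1$. The estimate is then the definition of $\omega_n$.\qed

\subsubsection{The iteration}

We use the doubling scheme of Bruno \cite{Br}. Let $\hat h$ be a formal linearization, normalized to be tangent to the identity. Thus $g\circ\hat h=\hat h\circ dg(0)$ for $g\in G$. Each $M\in F$ is the linear part of exactly one $g\in G$, which we write as $g=M\circ(\id+R_M)$.

Suppose that, for some $N=2^j$ and $r\in[\frac12,1]$,
\be\label{ind}
R_M=O(|w|^{N+1}),\qquad \|R_M\|_r\leq1\qquad(M\in F).
\ee
The Taylor polynomial $p$ of degree $N$ of $\hat h$ then commutes with $F$. So $\hat h\circ p^{-1}=\id+\sum_{n>N}h_n$ still linearizes these germs. It follows that the homogeneous parts of $R_M$ satisfy
$$R_{M,n}=M^{-1}\cdot h_n-h_n\qquad(N<n\leq2N).$$
Let $Z_n$ be the component of $h_n$ orthogonal to the invariant elements. It satisfies the same equations. Since $\|R_{M,n}\|\leq r^{-n}$, Lemma \ref{Lhom} bounds both $\|Z_n\|$ and $\|M^{-1}\cdot Z_n\|$ by $2\Omega_{2N}r^{-n}$.

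Put $Z=\sum_{N<n\leq2N}Z_n$ and conjugate by $\id+Z$:
\be\label{new}
(\id+Z)^{-1}\circ g\circ(\id+Z)=M\circ(\id+M^{-1}\cdot Z)^{-1}\circ(\id+R_M)\circ(\id+Z).
\ee
The right side is $M\circ(\id+R_M^+)$ with $R_M^+=O(|w|^{2N+1})$.

Let $\vartheta=(10N^2\Omega_{2N})^{-1/N}$ and $\delta=1/(5N)$. On $B_{\vartheta r}$ the maps $Z$ and $M^{-1}\cdot Z$ are bounded by $2N\Omega_{2N}\vartheta^N=\delta$. By the Schwarz lemma, $R_M$ is also bounded by $\delta$ there. Put $r^+=\vartheta r-5\delta$. By \S\ref{inv}, the right side of (\ref{new}) is holomorphic on $B_{r^+}$, and $\|R^+_M\|_{r^+}\leq3\delta\leq1$. Moreover $\id+Z$ maps $B_{r^+}$ into $B_r$, and
$$r-r^+\leq\frac{1+\log(10N^2\Omega_{2N})}{N}.$$
By (B) these bounds are summable over $N=2^j$.

Choose $j_0$ so that their sum over $j\geq j_0$ is less than $\frac12$. After conjugation by a Taylor polynomial of $\hat h$ and by a homothety, (\ref{ind}) holds with $N=2^{j_0}$ and $r=1$. The step can then be repeated indefinitely. The composed changes of variables map $B_{1/2}$ into $B_1$, and their Taylor coefficients stabilize. So they converge. Returning to the original coordinates, we obtain a holomorphic $h$, tangent to the identity, with $g\circ h=h\circ M$ for all $M\in F$.

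\subsubsection{From $F$ to $G$}

The series $\hat h^{-1}\circ h$ commutes with $F$. By Lemma \ref{Lhom} it commutes with $H^\circ$. So $h$ linearizes the subgroup of finite index $G^\circ=\{g\in G:dg(0)\in H^\circ\}$. In the coordinates given by $h$, the germ $dg(0)^{-1}\circ g$ depends only on the coset $G^\circ g$. Its average $\beta$ over the cosets is tangent to the identity, and $\beta\circ g=dg(0)\circ\beta$ for all $g\in G$.\qed

\subsection{Proof of Theorem \ref{Trig}}

For a path $\gamma$ in $D^*$ from $x_0$ to $x$, let $\Theta_\gamma\in\Diff(\CC^d,0)$ be the holonomy of a system (\ref{sys}). It takes the value of a small solution at $x_0$ to its value at $x$. Loops give the holonomy group, whose linear part is $\Gamma$.

If $T$ is a formal equivalence from $\cE[f_1]$ to $\cE[f_2]$, then
\be\label{hol}
T(x,\cdot)\circ\Theta^1_\gamma=\Theta^2_\gamma\circ T(x_0,\cdot).
\ee
Indeed, both sides are formal series which solve $\cE[f_2]$ along $\gamma$, with the same initial value.

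\begin{Lemma}\label{Lext}
If $T(x,\cdot)$ converges for one $x\in D^*$, then $T$ is an analytic equivalence.
\end{Lemma}

{\em Proof.} By (\ref{hol}), $T$ converges in a neighborhood of $D^*\times\{0\}$. On a small circle around $p_j$ we therefore have $|h_m|\leq C^{|m|}$. The maximum principle gives the same bound inside the circle.\qed

\medskip
By (\ref{hol}) for loops, $T(x_0,\cdot)$ conjugates the two holonomy groups. It converges by Theorem \ref{Grig}, and Lemma \ref{Lext} applies. The statement on normal forms follows from the uniqueness of $\psi$.\qed

\subsection{Proof of Theorem \ref{Tlin}}

Let $\hat T$ be a formal equivalence from $\cE[0]$ to $\cE[f]$. Then $\hat h=\hat T(x_0,\cdot)$ linearizes the holonomy group. Theorem \ref{Glin} gives a convergent linearization $h$, tangent to the identity. The map
$$T(x,\cdot)=\Theta_\gamma\circ h\circ Y(x)^{-1},$$
with $Y$ continued along $\gamma$, does not depend on $\gamma$. It is an analytic linearization over $D^*$. The series $e=h^{-1}\circ\hat h$ commutes with $\Gamma$, and by (\ref{hol})
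$$\hat T=T\circ E,\qquad E(x,w)=Y(x)\,e\big(Y(x)^{-1}w\big),$$
where composition is in $w$. It remains to deal with the points $p_j$.

Suppose that all the $A_j$ lie in $\mathfrak h$. Then $Y$ takes values in $H$. Since $e$ commutes with $H$, we have $E=e$. So $T=\hat T\circ e^{-1}$ has coefficients holomorphic on $D$, and Lemma \ref{Lext} applies.

Suppose now that $A_j$ satisfies (\ref{nonres}), and place $p_j$ at $0$. Near $0$ there is a fundamental matrix of Levelt's form $\Psi(x)\,x^\Lambda x^{\mathcal N}$ \cite[\S16]{IY}. Here $\Psi$ is holomorphic and invertible at $0$, $\Lambda$ is the diagonal matrix of the eigenvalues of $A_j$, and $\mathcal N$ is nilpotent. Conjugate $T$, $E$ and $\hat T$ by $\Psi$, keeping their names.

The coefficient of $w^m$ in the $i$th component of $E$ is now $x^{\lambda_i-\lambda\cdot m}$ times a polynomial in $\log x$. It is single-valued. So it either vanishes or is a constant multiple of $x^k$, with $k=\lambda_i-\lambda\cdot m\in\ZZ$. For $|m|\geq 2$, (\ref{nonres}) gives $k<0$. Thus $E=w+V$, where $V$ contains only negative powers of $x$.

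Write $T=w+R(x,w)$, and let $\Pi_-$ be the projection of Laurent series on their negative powers. Since $\hat T=T\circ E$ contains no negative powers,
\be\label{fac}
V+\Pi_-R(x,w+V)=0 .
\ee
Let $\mathcal W$ be the Banach algebra of absolutely convergent Laurent series on a small circle $|x|=\varepsilon$. The projection $\Pi_-$ is bounded on $\mathcal W$. The coefficients of $R$ satisfy $\|R_m\|_{\mathcal W}\leq C^{|m|}$, and $R=O(|w|^2)$. So the left side of (\ref{fac}) is a holomorphic function of $(w,V)$ near the origin of $\CC^d\times\mathcal W^d$. Its derivative in $V$ at the origin is the identity.

By the implicit function theorem, the unique formal solution of (\ref{fac}) without constant term converges. Hence $\hat T(x,\cdot)$ converges for $|x|=\varepsilon$, and Lemma \ref{Lext} applies.

Finally, by the uniqueness of the correction, $\cE[f]$ is formally linearizable exactly when $\phi=0$.\qed

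\subsection{Proof of Theorem \ref{Tsharp}}

The example is built on Euler's divergent series. Place $p_0$ at $0$. Let $P\neq0$ be an invariant polynomial, homogeneous of degree $q\geq1$. Put $X(u)=P(u)u$ and $Z(u)=P(u)^2u$, and consider
\be\label{ex}
w'=Aw+\frac1xX(w),\qquad\qquad u'=Au+\frac1xX(u)+Z(u).
\ee
Both systems have the form (\ref{sys}) with polynomial $f$. If $T(x,\cdot)$ commutes with $H$, then $d_wT\,Aw=AT$, and (\ref{pde}) becomes
\be\label{rad}
x\,\partial_xT+d_wT\,X=X(T)+xZ(T).
\ee

Look for $T=\tau(x,P(w))\,w$ with $\tau(x,y)=1+\sum_{n\geq1}t_n(x)y^n$. Then (\ref{rad}) reads
$$x\tau_x=y\,(\tau^{q+1}-\tau-qy\tau_y)+xy^2\tau^{2q+1}.$$
This expresses $xt_n'$ as a polynomial in $x,t_1,\ldots,t_{n-1}$, which vanishes when all these variables do. By induction there are polynomial solutions $t_n$ with $t_n(0)=0$. So the two systems are formally equivalent.

Suppose that $T$ is an analytic equivalence between them. The matrix $Y$ takes values in $H$. So the substitution $u=Yv$ removes the linear term from either system and leaves the other terms unchanged. Each holonomy map therefore has the form $Y(x)\circ c_\gamma$, where $c_\gamma$ commutes with $H$ and depends only on the homotopy class of $\gamma$ in $D\setminus\{0\}$.

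For a commutator of loops, $c_\gamma=\id$. By (\ref{hol}), $T(x_0,\cdot)$ commutes with $[\Gamma,\Gamma]$, which is Zariski dense in $H$. By (\ref{hol}) again, every $T(x,\cdot)$ commutes with $H$. So $T$ satisfies (\ref{rad}).

At $x=0$ this says that $T_0=T(0,\cdot)$ preserves the vector field $X$. Replacing $T$ by $T\circ T_0^{-1}$, we obtain a convergent solution $w+xT_1(w)+\ldots$ of (\ref{rad}). Its coefficient $T_1$ satisfies
$$T_1+JT_1=Z,\qquad\text{where } JW=dW\,X-dX\,W .$$
The operator $J$ raises degrees, and $J(P^kw)=q(k-1)P^{k+1}w$. Hence
$$T_1=\sum_{n\geq0}(-J)^nZ=\sum_{n\geq0}(-q)^n\,n!\,P(w)^{n+2}\,w .$$
This series diverges, which is a contradiction.\qed

\section{Proof of Lemma \ref{Lexp}}\label{Pexp}

If the lemma failed, a limit of vectors which are not expanded would produce a nonconstant invariant plurisubharmonic function on $H_1$. We first exclude such functions. Let $\Gamma_1$ be the projection of $\tilde\Gamma$ to $H_1$. We may assume that $H_1$ is nontrivial.

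\subsection{A Liouville theorem}

For discrete groups, a theorem of this kind without growth condition is due to Berteloot and Oeljeklaus \cite{BO}. The version needed here has a short proof.

\begin{Lemma}\label{Liou}
Let $U$ be a continuous plurisubharmonic function on $H_1$. Suppose that $U\leq\ell+C$, and that $U(g\gamma)=U(g)$ for all $g\in H_1$ and $\gamma\in\Gamma_1$. Then $U$ is constant.
\end{Lemma}

{\em Proof.} The right translations preserving $U$ form a closed subgroup. Let $\mathfrak m$ be its real Lie algebra. The complex subspace $\mathfrak l=\mathfrak m\cap i\mathfrak m$ is stable under $\Ad\Gamma_1$. By Zariski density it is an ideal. It is enough to show that $\mathfrak l$ has a nonzero projection on each simple ideal $\mathfrak s$.

The group $\Ad\Gamma_1|_{\mathfrak s}$ is irreducible and unbounded. By Burnside's theorem it spans $\operatorname{End}\mathfrak s$, so its traces are unbounded. Hence some $\gamma\in\Gamma_1$ has an eigenvalue of modulus greater than $1$ on $\mathfrak s$.

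Write the Jordan decomposition $\gamma=\gamma_e\exp(\xi)\gamma_u$. The three factors commute, $\gamma_e$ generates a bounded group, $\gamma_u$ is unipotent, and $\xi$ is semisimple with real eigenvalues. The projection of $\xi$ on $\mathfrak s$ is nonzero. For $z=s+it$ and $n=\lfloor s\rfloor$,
$$\exp(z\xi)\,\gamma^{-n}=\exp((s-n)\xi)\,\exp(it\xi)\,\gamma_e^{-n}\,\gamma_u^{-n}.$$
The first three factors are bounded, and the last grows polynomially in $n$. So, for fixed $g$, the subharmonic function $v(z)=U(g\exp z\xi)$ satisfies $v(s+it)\leq C\log(2+|s|)$.

By the three lines theorem, $\sup_tv(s+it)$ is convex in $s$. The logarithmic bound forces it to be constant. Thus $v$ is bounded above on $\CC$, hence constant, and $\xi\in\mathfrak l$.\qed

\subsection{Uniform expansion}

The factor $\pi_2$ is removed first. Write $v=\sum v_i\otimes e_i$, with at most $\dim\pi_1$ terms and with orthonormal $e_i$. For $\gamma=(\gamma_1,\gamma_2)\in\tilde\Gamma$ the operator $\pi_2(\gamma_2)$ is unitary, so
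$$\|\pi(\gamma)v\|_*^2=\sum_i\|\pi_1(\gamma_1)v_i\|_*^2 .$$
One of the $v_i$ has norm at least $(\dim\pi_1)^{-1/2}\|v\|_*$. By (\ref{weyl}), and since $b$ is arbitrary, it is enough to prove the lemma for $\Gamma_1$ and the nontrivial irreducible representations of $H_1$.

Suppose that it fails for some $b$. Take increasing finite sets $F_j\subset\Gamma_1$ whose union is dense in $\Gamma_1$. There are nontrivial irreducible representations $\sigma_j$ and unit vectors $v_j$ such that
$$u_j(g)=\frac{1}{|\sigma_j|}\log\|\sigma_j(g)v_j\|_*$$
is at most $b$ on $F_j$. The functions $u_j$ are plurisubharmonic and vanish at the identity. By (\ref{weyl}),
\be\label{lip}
u_j(g'g)\leq\ell(g')+u_j(g).
\ee
Since $\ell$ is continuous and $\ell(1)=0$, they are equicontinuous. After passing to a subsequence, they converge locally uniformly to a plurisubharmonic function $u$. This function satisfies (\ref{lip}), and $u\leq b$ on $\Gamma_1$.

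The function $U(g)=\sup_{\gamma\in\Gamma_1}u(g\gamma)$ is at most $\ell(g)+b$. It satisfies (\ref{lip}), so it is continuous, and therefore plurisubharmonic. By Lemma \ref{Liou} it is constant. Thus $u\leq U(1)\leq b$ on all of $H_1$.

Now let $v_j^+$ be a unit highest weight vector of $\sigma_j$. By Schur orthogonality, some $k_j\in K_1$ satisfies $|\langle\sigma_j(k_j)v_j,v_j^+\rangle|\geq(\dim\sigma_j)^{-1/2}$. The operator $\sigma_j(\exp ta_0)$ is self-adjoint and multiplies $v_j^+$ by $e^{t|\sigma_j|}$. So (\ref{weyl}) gives
$$u_j\big(\exp(ta_0)k_j\big)\geq t-C ,$$
with $C$ independent of $j$ and $t$. Fix $t>b+C$. Uniform convergence on the compact set $\exp(ta_0)K_1$ then contradicts $u\leq b$.\qed

\section{Proof of Lemma \ref{Lcomp}}\label{Pcomp}

At a small scale, $\cG$ contains an approximate copy of $K$. An approximate homomorphism from a compact group can be improved by averaging, as in Grove--Karcher--Ruh \cite{GKR} and Kazhdan \cite{Ka}. The difficulty is that an average of elements of $\cG$ is not in $\cG$. The average is therefore imitated by a word of controlled length.

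Say that a group of germs has property $\mathsf P(r,\eta)$ if, for every $k\in K$, it contains an element $g$ which is holomorphic on $B_r$ and satisfies $\|g-k\|_r\leq\eta$.

\begin{Lemma}\label{Lstep}
There is $\eta_*>0$, depending only on $K\subset U(\nu)$, with the following property. Let $\frac12\leq r\leq1$, $\eta\leq\eta_*$ and $\rho=\eta^{1/(28\nu)}$. If $\cG$ has $\mathsf P(r,\eta)$, then there is a holomorphic map $W$ on $B_r$, with $W(0)=0$ and $\|W\|_r\leq8\eta$, such that
$$(\id+W)^{-1}\,\cG\,(\id+W)\quad\text{has property}\quad\mathsf P(r-\rho,\eta^{11/10}).$$
\end{Lemma}

Lemma \ref{Lstep} is proved in \S\ref{s1}--\S\ref{s4}. All implied constants depend only on $K\subset U(\nu)$, and Haar measure has total mass one.

\subsection{Words to first order}\label{s1}

Let $\mathcal B$ be the space of bounded holomorphic maps $B_r\to\CC^\nu$ vanishing at $0$. The group $K$ acts on it isometrically by $Z\mapsto k\cdot Z$. Form the semidirect product $\mathcal B\rtimes K$, with the law
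$$(Z,k)(Z',k')=(Z+k\cdot Z',\,kk').$$
To a pair $(Z,k)$ associate the map $(\id+Z)\circ k$.

Consider a word of length $L$ in pairs $(Z_i,k_i)$ and their inverses, where $\|Z_i\|_r\leq8\eta$. Let $(Z,k)$ be its value, and assume that $L\eta\leq c\rho$ with $c$ small. We claim that the same word in the associated germs extends holomorphically to $B_{r-\rho}$, where it equals
\be\label{first}
(\id+Z)\circ k+O(L^2\eta^2/\rho).
\ee

Indeed, by \S\ref{inv} and Cauchy's inequality, $(\id+Z_i)^{-1}=\id-Z_i+O(\eta^2/\rho)$ on $B_{r-\rho/2}$. Move all the unitary factors to the right. The word becomes
$$(\id+V_1)\circ\cdots\circ(\id+V_L)\circ k ,$$
where $V_i=O(\eta)$ and $\sum V_i=Z+O(L\eta^2/\rho)$ on $B_{r-\rho/2}$. Under these $L$ maps a point of $B_{r-\rho}$ moves by $O(L\eta)$. So it stays in $B_{r-3\rho/4}$, where $dV_i=O(\eta/\rho)$. This gives (\ref{first}).

\subsection{The average}\label{s2}

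Use $\mathsf P(r,\eta)$ at the points of a finite $\eta$-net of $K$. This gives a Borel map $k\mapsto g_k\in\cG$, with finitely many values, such that $\|g_k-k\|_r\leq2\eta$. Write $g_k=(\id+Z_k)\circ k$ and $s_k=(Z_k,k)$. Then $\|Z_k\|_r\leq2\eta$. Below, a \emph{word} means a word in the $s_k^{\pm1}$.

By Got\^o's theorem \cite{Go}, every element of a compact connected semisimple Lie group is a commutator. The commutator map $K\times K\to K$ is thus a continuous surjection of compact metric spaces, and it has a Borel section $k\mapsto(a,b)$. Put
$$t_k=s_as_bs_a^{-1}s_b^{-1}=(X_k,k),\qquad\text{so that }\ \|X_k\|_r\leq8\eta .$$
Denote $\overline Z=\int_Km\cdot Z\,dm$. The map $(Z,k)\mapsto\overline Z$ is a homomorphism to an abelian group. Hence $\overline{X_k}=0$.

For $k,l\in K$ we have
$$t_kt_lt_{kl}^{-1}=(U_{k,l},1),\qquad U_{k,l}=X_k+k\cdot X_l-X_{kl},\qquad \overline{U_{k,l}}=0 .$$
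Define $W=\int_KX_l\,dl$. Then $\|W\|_r\leq8\eta$, and
\be\label{avg}
\int_K\!\int_K\big(m\cdot U_{k,l}-U_{k,l}\big)\,dm\,dl=W-k\cdot W-X_k .
\ee

\subsection{Imitating the average by a word}\label{s3}

Fix $k\in K$ and an integer $n\geq2$. We construct a word of length $O(n^3)$ with value $(V,1)$, where
\be\label{imit}
\|V-(W-k\cdot W-X_k)\|_{r-\rho}=O(\eta\rho^{-\nu}/n).
\ee

The integral (\ref{avg}) is first replaced by a finite mean, using Maurey's sampling argument. Choose $n^2$ independent Haar distributed pairs $(m_i,l_i)$. The integrand is $O(\eta)$ in the Hilbert space $L^2(B_r)$. So the empirical mean has variance $O(\eta^2/n^2)$. Hence, for some choice of the pairs,
\be\label{emp}
\frac1{n^2}\sum_{i=1}^{n^2}\big(m_i\cdot U_{k,l_i}-U_{k,l_i}\big)
\ee
is within $O(\eta/n)$ of (\ref{avg}) in $L^2(B_r)$. By the mean value inequality, it is within $O(\eta\rho^{-\nu}/n)$ of (\ref{avg}) uniformly on $B_{r-\rho}$.

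The fractional coefficient $\theta=n^{-2}$ is removed next, using the connectedness of $K$. Let $U=U_{k,l_i}$. Write $m_i=\exp\xi$ with $\xi=O(1)$ in the Lie algebra of $K$, and put $\varphi(s)=\exp(s\xi)\cdot U$. As a function of $s$ with values in the maps on $B_{r-\rho}$, $\varphi$ is holomorphic and $O(\eta)$ in a strip $|\operatorname{Im}s|<c\rho$. So $\|\varphi''(s)\|_{r-\rho}=O(\eta\rho^{-2})$ for real $s$. Linear interpolation on the interval $[j/n,(j+1)/n]$ gives
$$\varphi\Big(\frac{j+\theta}{n}\Big)-\varphi\Big(\frac jn\Big)=\theta\Big[\varphi\Big(\frac{j+1}{n}\Big)-\varphi\Big(\frac jn\Big)\Big]+O\Big(\frac{\theta\eta}{n^2\rho^2}\Big).$$
Summing over $j$,
\be\label{frac}
\sum_{j=0}^{n-1}\Big[\varphi\Big(\frac{j+\theta}{n}\Big)-\varphi\Big(\frac jn\Big)\Big]=\theta\,(m_i\cdot U-U)+O\Big(\frac{\theta\eta}{n\rho^2}\Big).
\ee

The left side of (\ref{frac}) is a sum of $2n$ terms of the form $\pm\,m\cdot U$, with $m\in K$. Each of them comes from a word of bounded length, since
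$$(\pm\,m\cdot U,1)=s_m\,(U,1)^{\pm1}\,s_m^{-1}.$$
Multiply all these words, for all $n^2$ values of $i$. The result has length $O(n^3)$. Its value $(V,1)$ differs from (\ref{emp}) by $O(\eta\rho^{-2}/n)$ on $B_{r-\rho}$. Since $\nu\geq2$, this proves (\ref{imit}).

\subsection{End of the proof of Lemma \ref{Lstep}}\label{s4}

In $\mathcal B\rtimes K$,
$$(W,1)^{-1}\,(V,1)\,t_k\,(W,1)=\big(V+X_k+k\cdot W-W,\ k\big).$$
Apply (\ref{first}) to the left side and use (\ref{imit}). We obtain an element of $(\id+W)^{-1}\cG(\id+W)$ which is holomorphic on $B_{r-\rho}$. On this ball it differs from $k$ by
$$O\big(\eta\rho^{-\nu}/n+n^6\eta^2/\rho\big).$$
Take $n=\lceil\eta^{-1/7}\rceil$. Then $L\eta=O(\eta^{4/7})$, so (\ref{first}) is applicable for small $\eta$. The error is
$$O(\eta^{8/7}\rho^{-\nu})=O(\eta^{31/28}),$$
which is less than $\eta^{11/10}$ for small $\eta$. Since $W$ does not depend on $k$, Lemma \ref{Lstep} is proved.\qed

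\subsection{Passage to the limit}

Define $\eta_{j+1}=\eta_j^{11/10}$, $\rho_j=\eta_j^{1/(28\nu)}$, $r_0=1$ and $r_{j+1}=r_j-\rho_j$. Choose $\eta_0\leq\eta_*$ so small that $\sum\rho_j<\frac12$ and $32\eta_j\leq\rho_j$ for all $j$.

Finitely many linear parts of elements of $\cG$ approximate all of $K$ to within $\eta_0/2$. So, after conjugation by a homothety, $\cG$ has property $\mathsf P(1,\eta_0)$.

Apply Lemma \ref{Lstep} repeatedly. We obtain maps
$$\Phi_j=(\id+W_0)\circ\cdots\circ(\id+W_{j-1}):B_{r_j}\to B_1$$
such that $\Phi_j^{-1}\cG\,\Phi_j$ has property $\mathsf P(r_j,\eta_j)$. By Montel's theorem, a subsequence converges on $B_{1/2}$ to a holomorphic map $\Phi$. Since $\|dW_j(0)\|\leq16\eta_j$ is summable and less than $1$, the matrix $d\Phi(0)$ is invertible.

Given $k\in K$, there are $g_j\in\cG$ with $\Phi_j^{-1}\circ g_j\circ\Phi_j\to k$ uniformly on $B_{1/2}$. Along the subsequence, the Taylor coefficients of $g_j$ converge to those of $\Phi\circ k\circ\Phi^{-1}$. This completes the proof of Lemma \ref{Lcomp}.\qed

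\section{Appendices}

Two known facts are recalled, with proofs.

\subsection{Inversion of a map close to the identity}\label{inv}

Let $V$ be holomorphic on $B_s$, with $V(0)=0$, $\|V\|_s\leq\delta$ and $3\delta<s$. Then the germ $(\id+V)^{-1}$ extends holomorphically to $B_{s-3\delta}$, where it differs from the identity by at most $\delta$.

Indeed, Cauchy's inequality gives $\|dV\|\leq\frac12$ on $B_{s-2\delta}$. So, for $w\in B_{s-3\delta}$, the map $v\mapsto-V(w+v)$ is a contraction of the ball $|v|\leq\delta$. Its fixed point $v(w)$ is holomorphic in $w$ and vanishes at $0$, and $\id+v$ is the required inverse.

\subsection{Approximation by words in a compact semisimple group}\label{SK}

Let $\Delta$ be a dense subgroup of a compact connected semisimple Lie group $K$, with a bi-invariant metric. There are a finite set $F=F^{-1}\subset\Delta$ and a constant $C$ such that, for $0<\varepsilon\leq\frac12$, the words in $F$ of length at most $\varepsilon^{-C}$ are $\varepsilon$-dense in $K$. This is a weak form of the Solovay--Kitaev theorem \cite{DN}; see also \cite{Do}.

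Let $\mathfrak k$ be the Lie algebra of $K$, with a basis $\zeta_1,\ldots,\zeta_m$. Since $\sum_i[\zeta_i,\mathfrak k]=\mathfrak k$, we can choose $a_i\in\Delta$, close to $\exp(\delta\zeta_i)$ with $\delta$ small, such that
$$\sum_i(\Ad a_i-1)\,\mathfrak k=\mathfrak k,\qquad\|\Ad a_i-1\|\leq\frac1{4m}.$$
Let $F$ contain the $a_i^{\pm1}$, and suppose that the words of length at most $L\geq1$ are $\varepsilon$-dense, with $\varepsilon$ small.

Any $k\in K$ has the form $\gamma\exp\xi$, where $\gamma$ is such a word and $|\xi|\leq\varepsilon$. Write $\xi=\sum(\Ad a_i-1)\xi_i$ with $\xi_i=O(\varepsilon)$. Choose such words $b_i=\exp\xi_i'$ with $|\xi_i'-\xi_i|\leq\varepsilon+O(\varepsilon^2)$. Then
$$\prod_ia_ib_ia_i^{-1}b_i^{-1}=\exp\Big(\sum_i(\Ad a_i-1)\xi_i'+O(\varepsilon^2)\Big)$$
is within $\varepsilon/4+O(\varepsilon^2)$ of $\exp\xi$.

So there is $\varepsilon_0$, depending only on the $a_i$, such that for $\varepsilon\leq\varepsilon_0$ the words of length at most $(4m+1)L$ are $\varepsilon/2$-dense. Add to $F$ a finite symmetric $\varepsilon_0$-dense subset of $\Delta$, and iterate.

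\end{document}
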